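# Type 1 sets with infinitely many independent elements: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich, Hanson, Maga and Vértesy proved that a discrete set $\Lambda$ can contain infinitely many independent numbers and still satisfy a zero–one law for all series $\sum_{\lambda\in\Lambda}f(x+\lambda)$ with $f\ge 0$. We give a short, self-contained proof based on an elementary lemma about tails of series. The same argument gives the sufficiency half of their characterization of dyadic type 1 sets, and we include a short proof of the converse. Our example contains independent numbers at the optimal, linear, rate.

## 1. Introduction

Throughout, $\Lambda\subset\mathbb R$ is infinite, bounded below, and has no finite accumulation point. Following Buczolich, Kahane and Mauldin [4], we call $\Lambda$ *type 1* if, for every measurable $f:\mathbb R\to[0,\infty)$, the series

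$$s(x)=\sum_{\lambda\in\Lambda}f(x+\lambda)$$

converges almost everywhere or diverges almost everywhere. Otherwise $\Lambda$ is *type 2*. Translations, positive dilations and changes of finitely many points do not affect the type.

### Known results

A set whose elements are all independent over $\mathbb Q$ is type 2 (see [4] and [3, Theorem 2.5]). Buczolich, Hanson, Maga and Vértesy showed that infinitely many independent elements do not force type 2.

**Theorem A** ([3, Theorem 3.4]). *There is a type 1 set containing infinitely many algebraically independent numbers.*

In [3], "algebraically independent" means linearly independent over $\mathbb Q$. Their construction and ours also give independence in the stronger, polynomial sense.

The other principal result of [3] is the following characterization.

**Theorem B** ([3, Theorem 2.3]). *Let $(m_k)$ and $(n_k)$ be strictly increasing sequences of positive integers. Then*

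$$\Lambda=\bigcup_{k\ge1}\bigl(2^{-m_k}\mathbb Z\cap[n_k,n_{k+1})\bigr)$$

*is type 1 if and only if $M=\sup_k(m_{k+1}-m_k)<\infty$.*

The only previous proof of Theorem A that I know is the one in [3]; the survey [1] also quotes the theorem from there. That proof has three stages.

1. It reduces to indicator functions $f$ by the main theorem of [2], which is proved by a series of approximations followed by a random construction.
2. It uses [4, Proposition 3] to describe the convergence and divergence sets.
3. It derives a contradiction in several pages, tracking many auxiliary families of sets and treating separately the indices at which the pattern of $\Lambda$ changes.

For sufficiency in Theorem B, [3] refers to a modification of the argument of Buczolich, Kahane and Mauldin, who treated $m_k=k$ [4, Theorem 1].

### What is new

We prove both theorems directly for arbitrary $f$. The only outside tools are monotone convergence and Lebesgue's density theorem. There is no reduction to indicator functions, no randomization and no analysis of exceptional indices. We obtain Theorem A in the following explicit form.

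**Theorem 1.** *For any real numbers $\alpha_1,\alpha_2,\dots$, the set*

$$\Lambda=\bigcup_{n\ge1}\Bigl(\bigl(\{\alpha_1,\dots,\alpha_n\}+2^{-n}\mathbb Z\bigr)\cap[n,n+1)\Bigr)$$

*is type 1.*

This set contains $\beta_n=n+\alpha_n-\lfloor\alpha_n\rfloor$ for every $n$. If the $\alpha_n$ are algebraically independent in the polynomial sense, then so are their integer translates $\beta_n$. In particular, the $\beta_n$ are then linearly independent over $\mathbb Q$. Thus Theorem 1 implies Theorem A.

Theorem 1 also gives a quantitative improvement. It provides $N-1$ independent numbers in $[0,N)$, whereas the example in [3] has $O(\sqrt{\log N})$. Linear growth is best possible (Remark 1).

The idea of passing finer and finer dyadic cosets through the $\alpha_n$ comes from [3], and the use of small periods comes from [4]. The truncation in Lemma 2 is a time-reversed form of the stopping argument familiar from Lévy's conditional Borel–Cantelli lemma (compare [5]). It replaces both the disjointness argument of [3] and the appeal to [2].

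## 2. A lemma on tails

**Lemma 2.** *Let $g_1,g_2,\dots:\mathbb R\to[0,\infty)$ be measurable and $1$-periodic, put $T_n=\sum_{m>n}g_m$, and let $a_1,a_2,\dots$ be real numbers. Then for almost every $x$,*

$$T_n(x+a_n)\to0\quad\Longrightarrow\quad\sum_n g_n(x+a_n)<\infty .$$

*Proof.* Put $h_n=\min(g_n,1)\,\mathbf 1_{\{T_n\le1\}}$. Then $\sum_n h_n(y)\le2$ for every $y$. Indeed, if $h_k(y)$ is the first nonzero term, then it is at most $1$, and the later terms add up to at most $T_k(y)\le1$. By periodicity,

$$\int_0^1\sum_n h_n(x+a_n)\,dx=\int_0^1\sum_n h_n(x)\,dx\le2 .$$

So $\sum_n h_n(x+a_n)<\infty$ for almost every $x$. If such an $x$ satisfies $T_n(x+a_n)\to0$, then $h_n(x+a_n)=\min(g_n(x+a_n),1)$ for all large $n$. These terms tend to $0$, so they eventually equal $g_n(x+a_n)$. ∎

## 3. A criterion for type 1

Call a set *periodic* if it equals $F+\mathbb Z$ for some finite nonempty $F\subset\mathbb R$.

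**Proposition 3.** *Let $P_1\subset P_2\subset\cdots$ be periodic sets. Suppose that there are an integer $K$, real numbers $a_{n,i}$ and periodic sets $Q_{n,i}$ $(n\ge1,\ 1\le i\le K)$ such that:*

*(i) for each dyadic rational $d$, we have $d+P_n=P_n$ for all large $n$;*

*(ii) $P_{n+1}\subset\bigcup_{i=1}^K(a_{n,i}+Q_{n,i})$ for all $n$;*

*(iii) $a_{n,i}+Q_{m,i}\subset P_m$ for all $i$ and all $m>n$.*

*Then $\Lambda=\bigcup_{n\ge1}\bigl(P_n\cap[n,n+1)\bigr)$ is type 1.*

*Proof.* Fix $f$, and write $f[A]=\sum_{y\in A}f(y)$. If $P$ is periodic and $I$ is a bounded interval, then

$$f[(x+P)\cap I]=\sum_{p\in P}(f\mathbf 1_I)(x+p)$$

is a finite, measurable, $1$-periodic function of $x$.

Translating $\Lambda$ by $x$ moves both the sets $P_n$ and the intervals $[n,n+1)$. We separate the two motions by defining

$$s_t(x)=\sum_{n\ge1}f\bigl[(x+P_n)\cap[t+n,t+n+1)\bigr],\qquad\text{so that}\qquad s(x)=s_x(x).$$

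Since the $P_n$ increase, $s_t(x)$ is the sum of $f$ over the set $\bigcup_n\bigl((x+P_n)\cap[t+n,\infty)\bigr)$. It is therefore non-increasing in $t$. In particular,

$$s_{j+1}(x)\le s(x)\le s_j(x)\qquad(j\in\mathbb Z,\ \ j\le x<j+1).\tag{1}$$

**Step 1: each $s_t$ is finite a.e. or infinite a.e.** By (i), adding a dyadic rational to $x$ changes only finitely many terms of $s_t(x)$. So the set $\{s_t<\infty\}$ is invariant under dyadic translations, and hence has the same relative measure in every dyadic interval. By the density theorem, it is null or has null complement.

**Step 2: if $s_t$ is finite a.e., then so is $s_{t-1}$.** Put

$$I_n=[t+n,t+n+1),\qquad g_{n,i}(x)=f[(x+Q_{n,i})\cap I_n].$$

By (iii),

$$\sum_{m>n}g_{m,i}(x+a_{n,i})\le\sum_{m>n}f[(x+P_m)\cap I_m].$$

The right side is a tail of the series $s_t(x)$, so it tends to $0$ for almost every $x$. Lemma 2 gives $\sum_n g_{n,i}(x+a_{n,i})<\infty$ a.e., for each $i$. Hence, by (ii),

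$$s_{t-1}(x)=\sum_{n\ge0}f[(x+P_{n+1})\cap I_n]\le f[(x+P_1)\cap I_0]+\sum_{i=1}^K\sum_{n\ge1}g_{n,i}(x+a_{n,i})<\infty\quad\text{a.e.}$$

**Conclusion.** By the two steps and monotonicity in $t$, the functions $s_j$, $j\in\mathbb Z$, are either all finite a.e. or all infinite a.e. By (1), $s$ is finite a.e. in the first case and infinite a.e. in the second. ∎

## 4. Proof of Theorem 1 and Theorem A

Put $H_n=2^{-n}\mathbb Z$, $d_n=2^{-n-1}$ and $P_n=\{\alpha_1,\dots,\alpha_n\}+H_n$. The sets $P_n$ are periodic and increasing, and they satisfy (i). Since $H_{n+1}=H_n\cup(d_n+H_n)$, we have

$$P_{n+1}=(0+P_n)\ \cup\ (d_n+P_n)\ \cup\ (\alpha_{n+1}+H_n)\ \cup\ \bigl((\alpha_{n+1}+d_n)+H_n\bigr).$$

This is (ii) with $K=4$, $Q_{n,1}=Q_{n,2}=P_n$ and $Q_{n,3}=Q_{n,4}=H_n$.

For $m>n$ we have $d_n\in H_m$, $\alpha_{n+1}\in P_m$ and $P_m+H_m=P_m$. Therefore the four sets

$$P_m,\qquad d_n+P_m,\qquad \alpha_{n+1}+H_m,\qquad \alpha_{n+1}+d_n+H_m$$

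all lie in $P_m$. This is (iii), and Proposition 3 applies. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

**Sufficiency.** Suppose $M<\infty$. After an integer translation we may assume $n_1=1$. Put $P_n=2^{-m_k}\mathbb Z$ for $n_k\le n<n_{k+1}$. These are increasing groups, and (i) holds because $m_k\to\infty$.

The index of $P_n$ in $P_{n+1}$ is at most $K=2^M$. Choose $a_{n,1},\dots,a_{n,K}\in P_{n+1}$ representing all its cosets, with repetitions allowed, and put $Q_{n,i}=P_n$. Then (ii) holds. So does (iii), because $a_{n,i}$ belongs to the group $P_m$ for $m>n$. By Proposition 3, $\Lambda$ is type 1.

**Necessity.** We prove the general growth criterion [3, Theorem 2.1]. The witness is a step function of the same kind as in [3]; a pigeonhole argument replaces the preliminary estimates made there.

**Proposition 4.** *Let $\varepsilon>0$ and $c_n=\#\bigl(\Lambda\cap[n\varepsilon,(n+1)\varepsilon)\bigr)$. Suppose that $\limsup_{n\to\infty}c_n/c_{n-1}=\infty$, where $0/0=0$ and $c/0=\infty$ for $c>0$. Then $\Lambda$ is type 2.*

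*Proof.* Rescale so that $\varepsilon=4$. Choose an infinite set $E$ of positive integers such that $c_n>0$ for $n\in E$ and $\sum_{n\in E}c_{n-1}/c_n<\infty$.

For each $n\in E$, one of the intervals $[4n+r,4n+r+1)$, $r\in\{0,1,2,3\}$, contains at least $c_n/4$ points of $\Lambda$. Passing to an infinite subset of $E$, we may take $r$ independent of $n$. For $f=\sum_{n\in E}c_n^{-1}\mathbf 1_{[4n-2,4n)}$ we have

$$s(x)=\sum_{n\in E}\frac{\#\bigl(\Lambda\cap[4n-2-x,\,4n-x)\bigr)}{c_n}.$$

If $0\le x\le2$, the displayed interval lies in $[4n-4,4n)$, so $s(x)\le\sum_{n\in E}c_{n-1}/c_n<\infty$. If $-r-2\le x\le-r-1$, it contains $[4n+r,4n+r+1)$, so every term is at least $1/4$ and $s(x)=\infty$. ∎

For the set in Theorem B, take $\varepsilon=1$. Then $c_{n_k}/c_{n_k-1}=2^{m_k-m_{k-1}}$ for $k\ge2$. So $M=\infty$ implies that $\Lambda$ is type 2, and Theorem B is proved. ∎

## 6. Remarks

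**Remark 1 (the linear rate is optimal).** By [3, Theorem 2.6], $\Lambda$ is type 2 whenever it contains a set $A$ that is linearly independent over $\mathbb Q$ and satisfies

$$\limsup_{N\to\infty}\frac{\#(A\cap[0,N))}{N}=\infty .$$

For $A=\{\beta_n:n\ge1\}$ as in Section 1, this ratio tends to $1$. Dilating gives type 1 sets for which it tends to any prescribed positive number. So the hypothesis of that theorem cannot be replaced by any finite lower bound on the upper limit.

In the example of [3], the coset of $\alpha_i$ first appears at position $2^{i(i+1)/2}$. This gives the count $O(\sqrt{\log N})$ mentioned in Section 1.

**Remark 2 (the original example).** Proposition 3 also covers the set constructed in [3]. There the cosets $\alpha_i+2^{-j}\mathbb Z$, $i\le j$, are listed in order of increasing $j$ and then increasing $i$. The set $P_n$ is the union of the first $k$ of them for $2^k\le n<2^{k+1}$. Put $P_1=P_2$, which adds only finitely many points to $\Lambda$.

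If the last coset listed in $P_n$ has mesh $2^{-j}$, put $Q_n=2^{1-j}\mathbb Z$. Then $P_n+Q_n=P_n$, which gives (i). Moreover, $P_{n+1}$ is covered by $P_n$ and four cosets $a+Q_n$ with $a\in P_{n+1}$. For such $a$ and $m>n$, we have $a+Q_m\subset P_m+Q_m=P_m$. So (ii) and (iii) hold with $K=5$.

## References

Theorem numbers for [3] refer to the arXiv version. Results of [4] are quoted as they are stated in [1] and [3].

[1] Z. Buczolich, *Almost everywhere convergence questions of series of translates of non-negative functions*, Real Anal. Exchange 48 (2023), no. 1. arXiv:2209.12056.

[2] Z. Buczolich, B. Hanson, B. Maga and G. Vértesy, *Random constructions for translates of non-negative functions*, J. Math. Anal. Appl. 468 (2018). arXiv:1804.10408.

[3] Z. Buczolich, B. Hanson, B. Maga and G. Vértesy, *Type 1 and 2 sets for series of translates of functions*, Acta Math. Hungar. 158 (2019). arXiv:1805.12419.

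[4] Z. Buczolich, J.-P. Kahane and R. D. Mauldin, *On series of translates of positive functions*, Acta Math. Hungar. 93 (2001), 171–188.

[5] D. Freedman, *Another note on the Borel–Cantelli lemma and the strong law, with the Poisson approximation as a by-product*, Ann. Probab. 1 (1973), 910–925.
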